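# On the Complexity of Enumerating and Counting the Answers of Core Spanners

Claude

*Autonomous unpublished manuscript*

## Abstract

Document spanners model rule-based information extraction: a query maps a text to a table of intervals. The answers of a *regular* spanner can be counted, and listed with constant delay, after linear preprocessing. *Core* spanners add a test for whether two intervals contain the same string. Schmid and Schweikardt (LMCS, 2024) raised the problem of finding a fragment of core spanners with constant-delay enumeration.

We determine which uses of string equality are compatible with near-linear preprocessing when the query is fixed. The equalities of a query split the compared variables into *classes*. The answer depends on the number of classes and on which variables are output.

On the hardness side, two classes suffice to encode triangle detection. If a non-Boolean query projects its only class away, enumeration can encode sparse Boolean matrix multiplication, and counting can encode Orthogonal Vectors.

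On the algorithmic side, we solve every remaining case. After deterministic $O(n\log^2 n)$-time preprocessing of a document of length $n$, we can report the number of answers, enumerate them with constant delay, and return the $i$-th answer in $O(\log n)$ time. The class may have any fixed number of variables, and their intervals may overlap. The algorithm builds on the combination of suffix trees, transition monoids and periodicity that Kumabe and Uezato (ICALP, 2026) used to match a single backreference.

## 1 Introduction

**Background.** An information extraction system first marks pieces of a text with regular expressions and then combines them with relational operators. Fagin, Kimelfeld, Reiss and Vansummeren [14] formalized this process as *document spanners*, taking IBM's SystemT as their model. The query is typically small, the document is large, and the table of answers may be larger still. We therefore fix the query and look for a preprocessing step that gives fast access to the table without writing it out.

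**Complexity of regular spanners.** Let $w=w[1]\cdots w[n]$ be a document over a fixed alphabet, and let $w[0]=\triangleright$ be a sentinel. A *span* is a pair $(i,j)$ with $0\le i\le j\le n$. Its *content* is $w(i,j]:=w[i+1]\cdots w[j]$. A *tuple* assigns a span to each variable of a finite set $V$. A *spanner* $P$ maps each document $w$ to a set $P(w)$ of tuples, its *answers*.

Give each variable an opening and a closing *marker*, placed at the two ends of its span. A tuple is then encoded by the *marked word* $(w[0],B_0)\cdots(w[n],B_n)$, where $B_i$ is the set of markers at position $i$.

**Definition 1 (Regular spanner).** A spanner is *regular* if the marked words of its answers, over all documents, form a regular language.

This is the class defined by variable-set automata in [14]. We study the following problem.

> **Spanner Evaluation Problem**
>
> **Fixed Object:** A spanner $P$.
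>
> **Input:** A document $w$.
>
> **Task:** Preprocess $w$ to support the following operations.
> - *Counting:* report $|P(w)|$.
> - *Enumeration:* list $P(w)$ without repetition.
> - *Direct access:* given $i$, return the $i$-th answer in an order chosen during preprocessing, or report that $i>|P(w)|$.

For regular spanners, linear preprocessing suffices for counting and for enumeration with constant delay [3, 5, 15].

**From regular spanners to core spanners.** A regular spanner cannot tell whether two spans mention the same name or address. For $Z\subseteq V$, the *selection* $\varsigma_Z$ keeps the tuples in which all variables of $Z$ have the same content. For $Y\subseteq V$, the *projection* $\pi_Y$ restricts the tuples to $Y$ and removes duplicates.

**Definition 2 (Core spanner).** A *core spanner* has the form
$$P=\pi_Y\,\varsigma_{Z_1}\cdots\varsigma_{Z_\kappa}\,R,$$
where $R$ is a regular spanner over $V$ and the *classes* $Z_1,\dots,Z_\kappa$ are disjoint subsets of $V$, each of size at least two.

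By the core-simplification lemma [14], every combination of regular spanners by union, join, projection and string equality has this form. Selections that share a variable are merged into one class.

One equality already obstructs the usual algorithms. Let $R$ return all pairs of different spans $x,y$. In the answers of $\varsigma_{\{x,y\}}R$, the common content can take $\Theta(n^2)$ values. A near-linear algorithm cannot even look at each of them.

Schmid and Schweikardt point out that the known fragments do little to close the gap in tractability between regular and core spanners [25, §1.2]. They propose looking for a fragment with constant-delay enumeration [25, §7]. For a fixed query, constant delay is trivial after enough polynomial preprocessing, so we study the problem in the following form: *which core spanners admit constant delay after near-linear preprocessing?*

**Classification of core spanners.** The *shape* of the expression in Definition 2 is $(V,Y,\{Z_1,\dots,Z_\kappa\})$. It records everything except the regular spanner $R$. We call a shape *simple* if one of the following holds:

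- there is no class;
- there is one class, and $Y$ contains at least one of its variables;
- there is one class, and $Y=\emptyset$, so that the query is Boolean.

For example, $\varsigma_{\{x,y,z\}}R$ and $\pi_{\{x,v\}}\varsigma_{\{x,y,z\}}R$ have simple shapes. The shapes of $\pi_{\{v\}}\varsigma_{\{x,y\}}R$ and $\varsigma_{\{x,x'\}}\varsigma_{\{y,y'\}}R$ are not simple.

**Known algorithmic results.** Freydenberger, Kimelfeld and Peterfreund [17] obtain polynomial delay when the numbers of atoms and equalities are bounded. Freydenberger and Thompson [18] obtain polynomial delay for queries with an acyclic decomposition. Both results allow the query to be part of the input, and neither is near-linear in the document. Kumabe and Uezato [20] match expressions of the form $A(B)_xC\backslash x D$ in $O(n\log^2 n)$ time. In our terms, this covers Boolean queries that compare two disjoint spans.

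### 1.1 Our Contribution

Throughout, the alphabet has at least two letters. The hypotheses used below are stated in Section 3.

#### 1.1.1 Hardness Results

**Theorem 3.** Assume the Triangle hypothesis. For every shape with at least two classes, there are a spanner $P$ of that shape and an $\varepsilon>0$ such that $P(w)\ne\emptyset$ cannot be decided in $O(n^{1+\varepsilon})$ time.

**Theorem 4.** For every shape with one class $Z$ such that $Y\neq\emptyset$ and $Y\cap Z=\emptyset$, there is a spanner $P$ of that shape with the following properties.

1. Under the Sparse BMM hypothesis, for some $\varepsilon>0$, its answers cannot be enumerated with $O(n^{1+\varepsilon})$ preprocessing and $O(n^\varepsilon)$ delay.
2. Under the OV hypothesis, its answers cannot be counted in $O(n^{2-\varepsilon})$ time for any $\varepsilon>0$.

Both proofs adapt known reductions. They show that the next theorem covers the largest possible set of shapes.

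#### 1.1.2 Algorithmic Results

Our main theorem handles all simple shapes.

**Theorem 5.** Let $P$ be a fixed core spanner of simple shape. After deterministic $O(n\log^2n)$-time preprocessing, counting takes constant time, enumeration has constant delay, and direct access takes $O(\log n)$ time.

The regular spanner $R$ is arbitrary. The compared spans may overlap, and other output spans may begin or end inside them. The refl-spanners of [25] exclude overlapping comparisons as a source of hardness. For one class and a fixed query, Theorem 5 needs no such restriction.

**Corollary 6 (Dichotomy).** Under the three hypotheses, the following are equivalent for every shape.

1. The shape is simple.
2. Every spanner of the shape can be enumerated with $n^{1+o(1)}$ preprocessing and $n^{o(1)}$ delay.
3. Every spanner of the shape can be counted in $n^{1+o(1)}$ time.
4. Every spanner of the shape has direct access in $n^{o(1)}$ time after $n^{1+o(1)}$ preprocessing.

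The corollary follows from Theorems 3–5, because direct access gives the count by binary search.

The algorithm also supports difference, under which core spanners are not closed [14].

**Theorem 7.** Let $P_i=\pi_Y\varsigma_{Z_i}R_i$ for $1\le i\le t$, where each $R_i$ is regular and one variable $x\in Y$ belongs to every $Z_i$. Singleton sets $Z_i$ are allowed. The bounds of Theorem 5 hold for every fixed combination of $P_1,\dots,P_t$ by union, intersection and difference.

One might ask for a classification of individual spanners instead of shapes. No such classification can be effective.

**Proposition 8.** Under the Triangle hypothesis, it is undecidable whether a given Boolean core spanner can be evaluated in $n^{1+o(1)}$ time.

**Remark: Uniformity.** All finite objects used by the algorithm are computable from the query. The hidden constants are very large, and we do not optimize them. Under the OV hypothesis, subquadratic time in the text together with polynomial time in the query is already impossible for expressions with one capturing group [23].

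#### 1.1.3 Open Problems

Our preprocessing is near-linear. We do not know whether linear time is possible for all simple shapes. We also do not determine the best exponent for each non-simple shape, or the cases in which direct access can follow a prescribed lexicographic order.

### 1.2 Related Work

#### 1.2.1 Backreferences and repeated factors

For a fixed expression with one capturing group, Nogami and Terauchi [24] gave a quadratic algorithm for one reference, and Uezato [26] extended this to several references. Bille, Gørtz and Jessen [8] improved the dependence on the expression and allowed consecutive groups. Their bound is still quadratic in $n$. These algorithms, like that of [20], decide whether a match exists and compare disjoint factors only.

Processing the occurrences of all factors through the suffix tree is an older technique, used for instance for string statistics [4]. Bojańczyk and Parys [9] combined regular constraints with equality of data values in their linear-time evaluation of XPath.

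#### 1.2.2 Query enumeration

Corollary 6 is analogous to the dichotomy of Bagan, Durand and Grandjean for acyclic conjunctive queries [6]. Enumeration through circuits follows Amarilli, Bourhis, Jachiet and Mengel [2]. Constant-delay enumeration from representations with shifts appears in work on compressed documents [21, 22]. Lemma 11 is a version of that technique, and we do not claim it as new.

### 1.3 Technical Overview of Theorem 5

We start from the central idea of Kumabe and Uezato [20]. Along a heavy path of the suffix tree, all candidates for the compared string are prefixes of one word. When the prefix gets shorter, every occurrence releases the same letters. One element of a transition monoid can therefore update the information about all occurrences. Occurrences that lie close together force a period and can be handled arithmetically.

Their algorithm first extends the two copies until the letters after them differ or the copies meet. This preserves the existence of a match, but it loses the individual answers. We have to represent all lengths, all choices of occurrences, and all output positions, each answer exactly once. We do this in three steps.

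**Sweeps (Section 5).** We split the distinct factors of $w$ into families of prefixes with consecutive lengths, called *sweeps*. A non-periodic sweep is charged for each occurrence of its shortest string. A periodic sweep is charged only for each maximal power that can contain it. The total charge is $O(n\log n)$.

**Summaries (Sections 6 and 7).** As the length ranges over an interval, the end of each occurrence moves through a *window*. These windows are disjoint and spell the same word. We describe an output position inside a window by naming the window and leaving its offset undecided. The length and all undecided offsets affect the automaton only through a *profile*, which has constantly many possible values. A *summary* of a piece of the document groups the partial answers by how they respond to each profile. Summaries can be concatenated, and narrowed to a smaller interval of lengths, in constant time.

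**Long powers (Section 8).** Inside a power, arbitrarily many occurrences can be open at once, so a finite automaton cannot pair their starts with their ends. They close in the order in which they open, and the query selects only constantly many of them. We use these facts to express the behavior of the whole power in Presburger arithmetic. This gives its summary in $O(\log n)$ time.

The result is a circuit of size $O(n\log^2n)$ that represents the answers and supports all three operations.

### 1.4 Organization

Section 2 collects our tools, and Section 3 proves the hardness results. Section 4 reduces Theorems 5 and 7 to a statement about automata, which Sections 5–8 prove. The appendices prove the circuit lemma and Proposition 8.

## 2 Tools and Preliminaries

We work on a word RAM with $\Theta(\log n)$-bit words and assume $n\ge2$. Intervals consist of integers, $[m]=\{1,\dots,m\}$, and $p+K=\{p+j:j\in K\}$. For an interval $K$, we write $w[K]$ for the letters of $w$ at the positions in $K$.

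**Strings.** An occurrence of $u$ *starts at* $p$ and *ends at* $p+|u|$ if $w(p,p+|u|]=u$. We write $\operatorname{per}(u)$ for the smallest period of a nonempty string $u$. Two different starts of $u$ are at least $\operatorname{per}(u)$ apart. We call $u$ *periodic* if $|u|>2\operatorname{per}(u)$.

A nonempty string is *primitive* if it is not a power of a shorter string. A *maximal power* $(p,\theta,e)$ is an occurrence of $\theta^e$ starting at $p$, with $\theta$ primitive and $e\ge2$, that is neither preceded nor followed by $\theta$. Its *remainder* $\rho<|\theta|$ is the length of the longest prefix of $\theta$ that follows it.

**Lemma 9 ([11, 12, 13]).**

1. If a string of length at least $d+d'$ has periods $d$ and $d'$, it has period $\gcd(d,d')$.
2. A primitive string $\theta$ starts in a power of $\theta$ only at multiples of $|\theta|$.
3. At most $O(\log n)$ squares of primitive strings start at any one position of $w$.
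4. All maximal powers of $w$ can be listed in $O(n\log n)$ time.

A maximal power contains $e-1$ occurrences of $\theta^2$, and each occurrence of a square of a primitive string extends to one maximal power. Hence
$$\sum_{(p,\theta,e)}(e-1)=O(n\log n). \tag{1}$$
In particular, we can list these squares at every position in $O(n\log n)$ total time.

**Suffix tree and heavy paths.** In linear time, we build the suffix tree of $w$ with an end marker, together with a structure for constant-time longest common prefix (lcp) queries between suffixes [19]. Joining each inner node to a child with the most leaves partitions the nodes into *heavy paths*. A root-to-leaf path meets $O(\log n)$ of them.

The *locus* of a nonempty factor $u$ is the highest node whose label has prefix $u$. The leaves below it give the starts of $u$. We assign $u$ to the heavy path of its locus. The factors assigned to one heavy path are prefixes of one suffix of $w$, and their lengths form an interval.

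**Presburger arithmetic.** A subset of $\mathbb N^t$ is *Presburger* if it is first-order definable in $(\mathbb N,+,<)$. Every ultimately periodic subset of $\mathbb N$ is Presburger.

**Lemma 10 (Büchi [10]).** Every Presburger set is recognized by a deterministic finite automaton that reads the binary expansions of the coordinates in parallel, least significant digit first, padded with zeros to any common length. The automaton is computable from the formula.

**Circuits.** A *circuit* is an acyclic network of gates, each denoting a nonempty multiset of vectors in $\mathbb Z^m$, where $m$ is fixed. A gate is one of the following:

- a *constant* $\{v\}$;
- the *union* of two gates, in which multiplicities add;
- the *sum* of two gates, containing $v+v'$ for every pair of their elements.

An empty multiset is represented by the absence of a gate. We always replace a sum of two constants by a constant. Thus a gate has exactly one element if and only if it is a constant.

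A constant has *degree* $0$. For operands of degrees $\delta$ and $\delta'$, a union has degree $\max(1,\delta,\delta')$ and a sum has degree $\delta+\delta'$. In all our circuits, coordinates and cardinalities are polynomially bounded in $n$.

**Lemma 11.** Consider a circuit of constant degree and depth $O(\log n)$. After preprocessing linear in its size, its output multiset supports counting in constant time, enumeration with constant delay, and direct access in $O(\log n)$ time.

The proof is in Appendix A.

**Tables.** Let $X$ be a finite set of objects, each with a vector and with a label from a fixed finite set. A *table* for $X$ has one gate for each label that occurs. This gate denotes the multiset of vectors of the objects with that label.

**Lemma 12 (Product rule).** Suppose we have tables for $X$ and $X'$. Let $X''\subseteq X\times X'$, where membership and the label of a pair are given functions of the labels of its components. Let the vector of a pair be the sum of the two vectors. Then we can build a table for $X''$ in constant time, adding constant depth.

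*Proof.* Form one sum for each admissible pair of labels. Take the union of the sums that receive the same new label. ∎

**Transition monoids and interval tables.** Let the markers be $[m]$. A *placement* is a map $\mu:C\to\mathbb Z$ with $C\subseteq[m]$. Its vector has $\mu(y)$ in coordinate $y\in C$ and zero elsewhere. It is *total* if $C=[m]$. We write $\mathbf 1_C$ for the indicator vector of $C$.

Fix an automaton with state set $Q$ in which each marked letter acts as a relation on $Q$. Let $\nu(\xi)$ be the relation of a marked word $\xi$. The relations $\nu(\xi)$ form the finite *transition monoid* $\mathcal M$.

We will need the effect of a word when only some of its markers are kept. Let $\xi|B$ be $\xi$ with the markers outside $B$ erased, and put
$$\eta(\xi):=\big(\nu(\xi|B)\big)_{B\subseteq[m]}\ \in\ \mathcal H:=\mathcal M^{2^{[m]}}.$$
The map $\eta$ is a homomorphism. For $\sigma\in\mathcal H$, define $(\sigma|C)(B):=\sigma(B\cap C)$. Then $\eta(\xi|C)=\eta(\xi)|C$.

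The *interval table* of an interval $I\subseteq[0,n]$ has two kinds of objects. In both, $o:C\to I$ is a placement, $\xi$ is $w[I]$ marked by $o$, and the vector is that of $o$.

- A *plain object* is $o$ itself, with label $(C,\eta(\xi))$.
- A *cut object* is a pair $(i,o)$ with $i\in I$. Its label is $(C,\eta(\xi'),\eta(\xi''))$, where $\xi=\xi'\xi''$ is cut after position $i$.

**Lemma 13.** After $O(n\log n)$ preprocessing, the interval table of any $I$ can be built in constant time. It has depth $O(\log n)$. A gate with marker set $C$ has degree at most $|C|$ for plain objects and at most $|C|+1$ for cut objects.

*Proof.* Intervals of length at most one have constantly many objects. An object for the union of two adjacent intervals is a pair of objects with disjoint marker sets, at most one of which has a cut. Its label is determined by their labels, so Lemma 12 applies.

The degree bounds add under this operation. They are positive except for the empty plain object, whose gate is a constant. Taking unions therefore preserves them.

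We build the tables of all prefixes and suffixes of all dyadic intervals, bottom up. Each comes from at most two tables of the previous level. This takes $O(n\log n)$ time and gives depth $O(\log n)$. An interval of length at least two consists of a suffix of the left half and a prefix of the right half of some dyadic interval. We find the latter from the highest bit in which the endpoints differ, using a precomputed array. ∎

In particular, every regular spanner has a circuit of size $O(n\log n)$, depth $O(\log n)$ and constant degree. It is the union of the gates for total plain objects of $[0,n]$ whose relation leads from an initial to a final state. Each answer occurs once, even if the automaton is nondeterministic.

## 3 Hardness

We use the following standard hypotheses.

- **Triangle** [1]. For some $\delta>0$, triangles in graphs with $M$ edges cannot be detected in $O(M^{1+\delta})$ time.
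- **Sparse BMM** (see [7]). For some $\delta>0$, Boolean matrices given by their nonzero entries cannot be multiplied in $O(M^{1+\delta})$ time, where $M$ counts the nonzero entries of the inputs and the output.
- **OV** [27]. For no $\varepsilon>0$ can one decide in $N^{2-\varepsilon}D^{O(1)}$ time whether two sets of $N$ vectors in $\{0,1\}^D$ contain an orthogonal pair, one vector from each set.

Both reductions use *records* $\natural\,s_1\#s_2\#\cdots s_t\#$, where the $s_i$ are nonempty binary names. The span of a name is a *field*. A document consists of two lists of records separated by $@$. A fixed-length code transfers the constructions to a binary alphabet.

### 3.1 Two Classes: Reduction from Triangle Detection

This is the reduction of Kumabe and Uezato [20] for two backreferences, adapted to an arbitrary shape.

*Proof of Theorem 3.* Remove isolated vertices. For each vertex, write a record containing its name followed by the names of its neighbors. Let $L$ be the concatenation of these records, and let $w=L@L$. Then $n=O(M\log M)$.

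Choose distinct $x,x'\in Z_1$ and distinct $y,y'\in Z_2$. The regular spanner $R$ requires the following:

- $x$ and $y$ are fields of one left record, neither being its first field;
- $x'$ is the first field of a right record, and $y'$ is a later field of that record;
- the other variables of $Z_1$ and $Z_2$ have the same spans as $x$ and $y$, respectively;
- all remaining variables have span $(0,0)$.

A tuple passes the selections exactly when $x$ and $y$ name two adjacent neighbors of one vertex and $x',y'$ witness their adjacency. Thus $P(w)\neq\emptyset$ if and only if the graph has a triangle. Take $\varepsilon=\delta/2$. ∎

### 3.2 One Hidden Class: Reduction from Matrix Multiplication

We use the usual encoding of a matrix product as a projected join [6, 7].

*Proof of Theorem 4.* Given Boolean matrices $A$ and $A'$, write a left record for each nonzero row of $A$ and a right record for each nonzero column of $A'$. Each record lists the indices of its nonzero entries. After renaming the indices, $n=O(M\log M)$.

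Choose distinct $x,x'\in Z$, and choose $z\in Y$. The spanner $R$ selects one left and one right record. It makes $x$ a field of the former and $x'$ a field of the latter. It makes $z$ extend from the $\natural$ of the former to the $\natural$ of the latter. Other variables of $Z$ have the span of $x$, and all remaining variables have span $(0,0)$.

Since $Y\cap Z=\emptyset$, an answer is determined by $z$. The answers are therefore in bijection with the nonzero entries of $AA'$, and an array translates each answer to its entry. The enumeration algorithm in part 1 would compute the product in $O(M^{1+2\varepsilon})$ time. Take $\varepsilon=\delta/2$.

For part 2, use the two sets of vectors as the rows of $A$ and the columns of $A'$. Then $n=O(ND\log(D+1))$, and an orthogonal pair exists if and only if $|P(w)|<N^2$. ∎

## 4 Query Normalization

We first replace string equality by an automaton that is shown all occurrences of a candidate string.

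For a nonempty string $u$ and a placement $\mu$ in $[0,n]$, define the word $\langle w,u,\mu\rangle$ as follows. For each $i=0,\dots,n$, write

1. the marked letter $(w[i],\mu^{-1}(i))$;
2. then $\mathsf E$, if an occurrence of $u$ ends at $i$;
3. then $\mathsf S$, if an occurrence of $u$ starts at $i$.

All occurrences have the same length, so the $j$-th $\mathsf S$ and the $j$-th $\mathsf E$ belong to the same occurrence.

*Example.* For $w=ababababac$, $u=ababa$ and no markers, the word is
$$\triangleright\,\mathsf S\,ab\,\mathsf S\,ab\,\mathsf S\,a\,\mathsf E\,ba\,\mathsf E\,ba\,\mathsf E\,c .$$

An *occurrence automaton* is a nondeterministic finite automaton with a first-in, first-out queue over a finite set $\Theta$ of *tags*, one of which is *blank*. A marked letter changes only the state. On $\mathsf S$, the automaton chooses a tag $t$, appends it to the queue, and changes state by a relation $\mathrm{push}_t$. On $\mathsf E$, it removes the first tag $t$ and changes state by a relation $\mathrm{pop}_t$.

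Acceptance is specified by a family of subsets of $Q$. A word is accepted if the set of states reachable on it from the initial states, starting and finishing with an empty queue, belongs to this family. Ordinary acceptance by final states is a special case. We impose two conditions:

- For some constant $r$, no walk in the state graph pushes more than $r$ non-blank tags.
- Every word without $\mathsf S$ is rejected.

**Lemma 14.** Let $R$ be a regular spanner over $V$, and let $Y,Z\subseteq V$ with $Z\ne\emptyset$. There is an occurrence automaton over the markers of $Y$, with ordinary acceptance, that accepts $\langle w,u,\mu\rangle$ if and only if some tuple of $R(w)$ agrees with $\mu$ on $Y$ and gives content $u$ to every variable of $Z$.

*Proof.* The tags are the subsets of $Z$, and $\emptyset$ is blank. The automaton simulates a finite automaton for $R$. It also remembers which variables of $Z$ have been opened, and two pending sets $O,O'\subseteq Z$, initially empty.

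It can read a marked letter only when $O=O'=\emptyset$. It guesses the markers of $V\setminus Y$ at this position and simulates a transition on the completed letter, refusing to open a variable of $Z$ twice. It sets $O$ and $O'$ to the variables of $Z$ opened and closed here, respectively. On $\mathsf S$, it pushes $O$ and then empties $O$. On $\mathsf E$, it requires the removed tag to equal $O'$ and then empties $O'$. A state is final if the simulated state is final and both pending sets are empty.

A walk has at most $|Z|+1$ non-blank pushes. Acceptance requires an $\mathsf S$, because the variables of $Z$ must be opened.

Suppose an accepting run opens $x\in Z$ at position $i$. To empty $O$, it must read $\mathsf S$ there, so $u$ starts at $i$. The tag containing $x$ is removed at $i+|u|$, which forces $x$ to close there. Hence $x$ has content $u$.

Conversely, given a tuple as in the statement, guess its markers. The variables of $Z$ opened at $i$ are exactly those closed at $i+|u|$, and the required symbols $\mathsf S$ and $\mathsf E$ are present. All checks succeed. ∎

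The rest of the paper proves the following theorem.

**Theorem 15.** Fix an occurrence automaton with $m$ markers. Given $w$, we can build in $O(n\log^2n)$ time a circuit of depth $O(\log n)$ and degree at most $2m+1$ with the following output. Each total placement $\mu$ in $[0,n]$ occurs once for every nonempty string $u$ such that $\langle w,u,\mu\rangle$ is accepted.

*Proof of Theorem 5.* The case without classes follows from Lemmas 13 and 11. Let $P=\pi_Y\varsigma_ZR$. The answers obtained when all spans of $Z$ are empty form a regular spanner, so they have a circuit. Lemma 14 and Theorem 15 give a second circuit for nonempty contents.

If $Y\cap Z\ne\emptyset$, an answer determines the common content. The union of the two circuits therefore contains every answer exactly once, and Lemma 11 applies. If $Y=\emptyset$, the empty tuple is an answer exactly when one of the two multisets is nonempty. ∎

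*Proof of Theorem 7.* Take the disjoint union of the automata that Lemma 14 gives for $P_1,\dots,P_t$. The set of reachable states tells us which components accept, so the acceptance family can evaluate the given combination.

Component $i$ accepts exactly when $\mu\in P_i(w)$ and $u$ is the content of $x$. If all components reject, so does any combination by union, intersection and difference. Theorem 15 thus gives each answer with nonempty $x$ exactly once. The answers with empty $x$ form a Boolean combination of regular spanners, which is regular. We conclude as above. ∎

## 5 Decomposing the Factors into Sweeps

A *sweep* is a pair $(U,J)$, where $J$ is a nonempty interval of positive integers and $U$ is a string of length $\max J$. Its *strings* are the prefixes $u_\ell$ of $U$ of lengths $\ell\in J$. With $\ell_0=\min J$, we require
$$|J|\le\operatorname{per}(u_{\ell_0}). \tag{2}$$
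We do not write $U$ out. We store an integer $p_0$ with $w[p_0+J]=U[J]$.

### 5.1 Non-periodic Factors

The *weight* of a sweep of non-periodic strings is the number of occurrences of $u_{\ell_0}$.

**Lemma 16.** The non-periodic nonempty factors of $w$ can be partitioned into sweeps of total weight $O(n\log n)$. The sweeps, with the sorted starts of their shortest strings, can be computed in $O(n\log^2n)$ time.

*Proof.* Put $a_0=1$ and $a_{j+1}=a_j+\lceil a_j/2\rceil$. The intervals $[a_j,a_{j+1}-1]$ are called *bands*, and $O(\log n)$ of them cover $[1,n]$.

For each heavy path, take the lengths of the factors assigned to it. Delete the lengths of periodic factors, and cut the rest at band boundaries. Each maximal interval that remains is a sweep. If it lies in band $j$, then
$$\operatorname{per}(u_{\ell_0})\ge\lceil\ell_0/2\rceil\ge\lceil a_j/2\rceil\ge|J|,$$
which proves (2). For $p_0$ we take the start of the suffix at the leaf of the heavy path.

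The prefix of $w(q,n]$ of length $\ell$ is periodic exactly when the square of some primitive string, of length $d$ say, starts at $q$ and
$$2d<\ell\le d+\operatorname{lcp}\big(w(q,n],\,w(q+d,n]\big).$$
By Lemma 9, these lengths form a union of $O(\log n)$ intervals, which we can compute. Constructing the sweeps thus takes $O(\log^2n)$ time per heavy path.

To bound the weight, fix $q$ and count the lengths $\ell>1$ for which $w(q,q+\ell]$ is the shortest string of a sweep. Passing from length $\ell-1$ to $\ell$ must enter a new heavy path, enter a new band, or leave an interval of periodic lengths. Each happens $O(\log n)$ times. Adding the case $\ell=1$ and summing over $q$ gives total weight $O(n\log n)$.

One walk down each heavy path finds the loci of the shortest strings. Listing and sorting their leaves takes $O(n\log^2n)$ time in total. ∎

### 5.2 Periodic Factors

Let $\theta$ be primitive, $d=|\theta|$, and $k\ge2$, and suppose that $\theta^k$ occurs in $w$. The *periodic sweep* $(\theta,k)$ has $U=\theta^{k+1}$ and $J=[kd+1,(k+1)d]$. Its *powers* are the maximal powers $(p,\theta,e)$ with $e\ge k$, and its *weight* is their number. We take $p_0=p-kd$ for any one of them.

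Some strings of this sweep may not occur in $w$. They contribute nothing, since the automaton rejects words without $\mathsf S$.

**Lemma 17.** Periodic sweeps contain only periodic strings and satisfy (2). Each periodic factor belongs to exactly one of them. Their total weight is $O(n\log n)$, and their sorted lists of powers can be computed in $O(n\log^2n)$ time.

*Proof.* A string of the sweep $(\theta,k)$ has period $d$ and length greater than $2d$. By Lemma 9(1), a smaller period would contradict the primitivity of $\theta$. Its smallest period is therefore $d=|J|$, and the string determines $\theta$ and $k$. Conversely, a periodic factor $u$ belongs to the sweep in which $\theta$ is its prefix of length $\operatorname{per}(u)$ and $kd<|u|\le(k+1)d$.

A maximal power of exponent $e$ belongs to $e-1$ sweeps, so (1) bounds the total weight. We sort the maximal powers by $\theta$ and then by $p$, using one lcp query per comparison. We then append each power to the lists for $k=2,\dots,e$. ∎

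### 5.3 The Reduction

It remains to handle one sweep.

**Lemma 18.** After the preprocessing of Lemma 13, a sweep of weight $W$ can be processed in $O(W\log n)$ time. The result is a circuit of depth $O(\log n)$ and degree at most $2m+1$. It contains each total placement $\mu$ once for every $\ell\in J$ such that $\langle w,u_\ell,\mu\rangle$ is accepted.

*Proof of Theorem 15.* Apply Lemma 18 to all sweeps, and combine the outputs by a balanced tree of unions. Every nonempty factor belongs to exactly one sweep, and the total weight is $O(n\log n)$. ∎

## 6 Algorithm Overview for a Sweep

Fix a sweep $(U,J)$ of weight $W$. We cut the document into $O(W)$ *cells*, summarize each cell, and combine the summaries.

### 6.1 Cells

Let $\mathrm{Occ}$ be the set of starts of $u_{\ell_0}$. For $q\in\mathrm{Occ}$, let $\operatorname{last}(q)$ be the largest $\ell\in J$ such that $u_\ell$ starts at $q$. The *track* of $q$ is the interval
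$$[\,q+\ell_0,\ q+\operatorname{last}(q)\,]$$
of positions at which these occurrences end. By (2), the elements of $\mathrm{Occ}$ are at least $|J|$ apart. Hence the tracks are pairwise disjoint, and each track contains at most one element of $\mathrm{Occ}$.

In a non-periodic sweep, $|\mathrm{Occ}|=W$, and one lcp query gives each value $\operatorname{last}(q)$. In a periodic sweep $(\theta,k)$, the set $\mathrm{Occ}$ can be much larger than $W$. We describe it through the powers.

Consider a power $(p,\theta,e)$ of the sweep, with $d=|\theta|$ and remainder $\rho$. Its *block* $j$ is the interval $[p+jd+1,\ p+(j+1)d]$. This power gives the occurrences of $u_\ell$ that start at $p+id$ for $0\le i<h(\ell)$, where
$$h(\ell)=\begin{cases}e-k+1&\text{if }\ell\le kd+\rho,\\ e-k&\text{otherwise.}\end{cases} \tag{3}$$
Every occurrence of $u_\ell$ arises in this way from exactly one power, because it begins with $\theta^k$. Occurrence $i$ ends in block $i+k$. If $i\ge1$, it starts at the last position of block $i-1$.

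When $e\ge3$, the *body* of the power is the union of blocks $1,\dots,e-2$.

**Lemma 19.** If $(p,\theta,e)$ and $(p',\theta,e')$ are maximal powers with $p<p'$, and the first has remainder $\rho$, then $p+ed+\rho<p'+d$.

*Proof.* Otherwise $w(p,p'+d]$ is a prefix of $\theta^{e+1}$, and $\theta$ starts in it at offset $p'-p>0$. By Lemma 9(2), $d$ divides $p'-p$. Then $\theta$ also starts at $p'-d$, contradicting the maximality of the second power. ∎

The *cells* of the sweep are the following intervals:

- the bodies, if the sweep is periodic;
- the tracks outside the bodies;
- the singletons $\{q\}$ for those $q\in\mathrm{Occ}$ not yet covered;
- the maximal intervals of $[0,n]$ that remain.

A cell that is not a body is *ordinary*.

**Lemma 20.** The cells partition $[0,n]$. There are $O(W)$ of them, and they can be found in $O(W\log n)$ time. For every $\ell\in J$, the following hold.

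1. An ordinary cell contains at most one element of $\mathrm{Occ}$. It either is a track or meets no track.
2. In $\langle w,u_\ell,\mu\rangle$, block $j$ of a body has $\mathsf E$ after its $(\ell-kd)$-th letter if $j\ge k$, and ends with $\mathsf S$ if $j\le h(\ell)-2$. It has no other $\mathsf S$ or $\mathsf E$.
3. If $i$ is the last position of a cell, at most four occurrences of $u_\ell$ start at or before $i$ and end after $i$.

*Proof.* For a non-periodic sweep, only part 3 needs an argument. The starts in question lie in $[i-\ell+1,i]$ and are at least $\ell/2$ apart, so there are at most two.

Let the sweep be periodic, and fix one of its powers $(p,\theta,e)$. By Lemma 19, occurrences from earlier powers end before $p+d$, and occurrences from later powers start after $p+(e-1)d$. The bodies are therefore disjoint, and a body meets no start or track of another power. Part 2 now follows from the description around (3).

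Each track lies in one block of its own power, so it is either inside a body or disjoint from all bodies. Outside its body, a power has at most two starts, $p$ and $p+d$, and at most two tracks, in blocks $e-1$ and $e$. We obtain these and their values of $\operatorname{last}$ from (3), after one lcp query for $\rho$. Sorting gives the $O(W)$ cells. Part 1 follows from the properties of tracks.

For part 3, only powers with $p\le i<p+ed+\rho$ contribute. There are at most two. Indeed, three such powers with starts $p<p'<p''$ would give
$$i<p+ed+\rho<p'+d\le p'+(e'-1)d<p''\le i.$$
Since $i$ ends a cell, each contributing power has $i\le p+d$ or $i\ge p+(e-1)d$. In the first case, at most two of its occurrences have started. In the second, at most two have yet to end. ∎

### 6.2 Types

Let $\mathcal T$ be the finite monoid of binary relations on $Q\times\Theta^{\le4}$, the configurations whose queue has at most four entries. The *type* $\operatorname{tp}(\alpha)\in\mathcal T$ of a word $\alpha$ contains $(\gamma,\gamma')$ if the automaton can go from $\gamma$ to $\gamma'$ while reading $\alpha$. The queue may be arbitrarily long in between.

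For a cell $I$, a length $\ell\in J$, and a placement $\mu$ in $I$, let $\tau_I(\ell,\mu)$ be the type of the part of $\langle w,u_\ell,\mu\rangle$ written for the positions of $I$. For a union $I$ of consecutive cells, define $\tau_I(\ell,\mu)$ as the product of these types, restricting $\mu$ to each cell.

**Lemma 21.** The value $\tau_{[0,n]}(\ell,\mu)$ determines whether $\langle w,u_\ell,\mu\rangle$ is accepted.

*Proof.* In a run that begins with an empty queue, the queue has one entry for each open occurrence. By Lemma 20(3), it has at most four entries at each cell boundary. The product of the types therefore records exactly the configurations reachable from each initial configuration. ∎

### 6.3 Summaries

Let $I$ be an interval of positions and $K\subseteq J$ a nonempty interval of lengths. A *frame* is a set $F$ of integers such that the *windows* $p+K$, for $p\in F$, are pairwise disjoint subsets of $I$.

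An *outline* consists of two placements with disjoint domains $B,C\subseteq[m]$:
$$\varphi:B\to I\setminus\bigcup_{p\in F}(p+K),\qquad \beta:C\to F.$$
It gives the position of each marker in $B$, but only the window of each marker in $C$. Its vector is the sum of the vectors of $\varphi$ and $\beta$.

A *filling* of $C$ is a pair $(\ell,o)$ with $\ell\in K$ and $o:C\to K$. Its vector is that of $o$. An outline and a filling together define the placement
$$\mu=\varphi\cup(\beta+o).$$
Since the windows are disjoint, every pair of a length in $K$ and a placement in $I$ arises exactly once in this way. The vector of $\mu$ is the sum of the vectors of the outline and the filling.

Mark the word $U[K]$ by $o$, and cut it after index $\ell$ into $\xi'\xi''$. The *profile* of the filling is $(\eta(\xi'),\eta(\xi''))\in\mathcal H^2$. Thus all offsets are recorded on one copy of the window, although the markers may belong to different windows. The definition of $\eta$ lets us recover the effect of any subset of them.

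**Definition 22 (Summary).** Let $\tau$ assign an element of $\mathcal T$ to each length in $K$ and placement in $I$. A function $f:\mathcal H^2\to\mathcal T$ *predicts* an outline $(\varphi,\beta)$ if every filling $(\ell,o)$ of its set $C$ satisfies
$$\tau\big(\ell,\ \varphi\cup(\beta+o)\big)=f\big(\text{profile of }(\ell,o)\big).$$
A *summary of $\tau$ on $K$* is a table of all outlines for some frame. Each outline has one label $(B,C,f)$, where $f$ predicts it. The gate with this label must have degree at most $2|B|+|C|$.

There are constantly many labels. The frame appears only in the proofs and is not stored. The empty outline is the only one with $B=C=\emptyset$, so its gate is a constant. For every other label, the degree bound is positive and is preserved by unions.

We use three operations, proved in Sections 7 and 8.

**Lemma 23 (Concatenation).** Let $I$ and $I'$ be adjacent unions of consecutive cells. Summaries of $\tau_I$ and $\tau_{I'}$ on $K$ give a summary of $\tau_{I\cup I'}$ on $K$ in constant time.

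**Lemma 24 (Narrowing).** A summary of $\tau$ on $K$ gives a summary of $\tau$ on any nonempty subinterval of $K$ in constant time.

Each of these two operations adds constant depth above its inputs and the interval tables.

**Lemma 25 (Cells).** For each cell $I$, we can split $J$ into at most four intervals and build a summary of $\tau_I$ on each. The time and the depth are $O(\log n)$.

### 6.4 Algorithm Description

*Proof of Lemma 18.* For an interval $K\subseteq J$, take the interval table of $p_0+K$ and translate each gate with marker set $C$ by $-p_0\mathbf 1_C$. We call the result the *offset table* of $K$. Its plain objects are the placements in $K$, labeled according to the word $U[K]$. Its cut objects are the fillings, labeled by their marker sets and profiles.

The algorithm has four steps.

1. Build a balanced binary tree whose leaves are the cells, from left to right.
2. Apply Lemma 25 at each leaf. Call the resulting intervals of lengths its *epochs*.
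3. At each inner node, let the epochs be the common refinement of the epochs of its children. For each epoch, narrow the two corresponding summaries to it and concatenate them.
4. For each epoch $K$ of the root, apply Lemma 12 to the root summary and the fillings of $K$. Keep a pair with labels $(B,C,f)$ and $(C',\sigma_1,\sigma_2)$ if $C=C'$, $B\cup C=[m]$, and $f(\sigma_1,\sigma_2)$ is accepting in the sense of Lemma 21. Output a balanced union of the resulting gates.

Pairs of an outline and a filling correspond bijectively to pairs $(\ell,\mu)$. By Definition 22 and Lemma 21, step 4 keeps exactly the accepted pairs with $\mu$ total. The epochs of the root partition $J$, so the multiplicities are correct. The degree is at most
$$(2|B|+|C|)+(|C|+1)=2m+1.$$

**Time complexity.** The leaves cost $O(W\log n)$. A node above $t$ cells has at most $3t+1$ epochs, obtained by merging two sorted lists. Each level therefore costs $O(W)$ time and adds constant depth. There are $O(\log n)$ levels. Step 4 costs $O(W)$ time and adds $O(\log n)$ depth. ∎

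## 7 Operations on Summaries

### 7.1 Concatenation

*Proof of Lemma 23.* Suppose $I$ precedes $I'$, and use the union of the two frames. An outline for this frame is exactly a pair of outlines, one for each side, with disjoint sets of markers. Its vector is the sum of their vectors.

If the two labels are $(B,C,f)$ and $(B',C',f')$, give the pair the label $(B\cup B',\,C\cup C',\,f'')$, where
$$f''(\sigma_1,\sigma_2)=f(\sigma_1|C,\ \sigma_2|C)\cdot f'(\sigma_1|C',\ \sigma_2|C').$$
A filling of $C\cup C'$ with profile $(\sigma_1,\sigma_2)$ restricts to fillings of $C$ and $C'$ with the two profiles on the right. Since $\tau_{I\cup I'}$ is the product of $\tau_I$ and $\tau_{I'}$, the function $f''$ predicts the combined outline. Lemma 12 builds the table, and the degree bounds add. ∎

### 7.2 Narrowing

Narrowing takes the place of the lazy update in [20]. All windows release the same letters, so we can shrink all of them at once.

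*Proof of Lemma 24.* Split $K$ into consecutive intervals $K_1,K',K_2$, where $K'$ is the target and the other two may be empty. Keep the frame $F$.

Take an old outline $(\varphi,\beta)$ with label $(B,C,f)$. Take also placements $o_1:C_1\to K_1$ and $o_2:C_2\to K_2$, where $C_1$ and $C_2$ are disjoint subsets of $C$. These give a new outline. It fixes each $y\in C_i$ at position $\beta(y)+o_i(y)$, keeps $\varphi$, and keeps $\beta$ on $C'=C\setminus(C_1\cup C_2)$.

This correspondence is a bijection. A position outside the new windows either lies outside the old windows or equals $p+j$ for unique $p\in F$ and $j\in K_1\cup K_2$. Moreover, the new vector is the sum of the three vectors.

Let $\xi_i$ be $U[K_i]$ marked by $o_i$. Give the new outline the label $(B\cup C_1\cup C_2,\ C',\ f')$, where
$$f'(\sigma_1,\sigma_2)=f\big(\eta(\xi_1)\,\sigma_1,\ \sigma_2\,\eta(\xi_2)\big).$$
Filling the new outline by $(\ell,o')$ gives the same placement as filling the old one by $(\ell,\ o_1\cup o'\cup o_2)$. If the first filling has profile $(\sigma_1,\sigma_2)$, the second has the profile passed to $f$ above. Hence $f'$ predicts the new outline.

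Two applications of Lemma 12, with the plain objects of the offset tables of $K_1$ and $K_2$, build the table. The degree is at most
$$2|B|+|C|+|C_1|+|C_2|=2|B\cup C_1\cup C_2|+|C'|.\qquad∎$$

## 8 Summarizing the Cells

We now prove Lemma 25. We allow an element of $\mathcal M$ to serve as a letter that changes only the state. Replacing a factor $\xi$ without $\mathsf S$ and $\mathsf E$ by the letter $\nu(\xi)$ preserves the type of a word.

### 8.1 Ordinary Cells

By Lemma 20(1), an ordinary cell $I$ contains at most one start $q\in\mathrm{Occ}$ and is the track of at most one start $p$. Cut $J$ after each of the values
$$\operatorname{last}(q),\qquad\operatorname{last}(p),\qquad q-p$$
that is defined. This gives at most four intervals. Let $K$ be one of them.

The symbol $\mathsf S$ at $q$ is present for all $\ell\in K$ or for none. The same holds for the presence of the $\mathsf E$ that belongs to $p$. If there is no $\mathsf E$, use the empty frame. Otherwise use $F=\{p\}$. In this case, $p+K\subseteq I$ and $w[p+K]=U[K]$.

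The cut after $q-p$ ensures that $q<p+\min K$ or $q\ge p+\max K$. Thus the symbol $\mathsf S$ either precedes the window or follows both its last letter and its $\mathsf E$.

Remove the window from $I$, and cut what remains after $q$. At most three intervals are left. For all $\ell\in K$, the word of the cell consists of the following pieces in one fixed order: these intervals, possibly $\mathsf S$, and possibly the window $\xi'\mathsf E\xi''$.

An outline consists of a plain object for each interval and a set $C$ of markers sent to $p$, with all marker sets disjoint. The last choice has vector $p\mathbf 1_C$, and $C=\emptyset$ if the frame is empty.

To predict the outline, replace each interval by the relation recorded in its label, and replace the window by $\sigma_1(C)\,\mathsf E\,\sigma_2(C)$. Let $f(\sigma_1,\sigma_2)$ be the type of the resulting word, which has constant length. This function predicts the outline and is determined by the labels. Lemmas 12 and 13 build the summary in constant time, with depth $O(\log n)$ and degree at most $|B|$.

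### 8.2 Bodies

Let $I$ be the body of $(p,\theta,e)$ in the sweep $(\theta,k)$, and let $d=|\theta|$. By (3), $J$ splits into at most two intervals on which $h(\ell)$ is constant. Fix one such interval $K$ and its value $h$.

For every $\ell\in J$, let $\tau^h(\ell,\mu)$ be the type of the word described in Lemma 20(2), with $h$ in place of $h(\ell)$. This function agrees with $\tau_I$ on $K$. By Lemma 24, it suffices to summarize $\tau^h$ on all of $J$.

Use the frame
$$F=\{\,p+(j-k)d:\ 1\le j\le e-2\,\}.$$
Its windows are exactly the blocks of the body, and each spells $\theta=U[J]$. An outline therefore has $B=\emptyset$. It is given by a set $C$ and block numbers $b\in[1,e-2]^C$.

Write $C_j=\{y\in C:b_y=j\}$. For $\sigma=(\sigma_1,\sigma_2)\in\mathcal H^2$, put
$$A_j=\sigma_1(C_j)\ \mathsf E^{[j\ge k]}\ \sigma_2(C_j)\ \mathsf S^{[j\le h-2]},\qquad f_b(\sigma)=\operatorname{tp}(A_1\cdots A_{e-2}).$$
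A bracketed exponent is $1$ if its condition holds and $0$ otherwise. Under a filling with profile $\sigma$, block $j$ carries exactly the markers of $C_j$, so it acts as $A_j$. Hence $f_b$ predicts the outline. We must group the outlines by $f_b$ without listing them.

**Lemma 26.** For fixed $C\subseteq[m]$ and $f:\mathcal H^2\to\mathcal T$, the tuples $(e,k,h,b)$ with $e\ge3$, $k\ge2$, $h\ge0$, $b\in[1,e-2]^C$ and $f_b=f$ form a Presburger set. Its formula depends only on $C$, $f$ and the automaton.

*Proof.* The condition $f_b=f$ is a Boolean combination of finitely many conditions $(\gamma,\gamma')\in f_b(\sigma)$. Fix $\sigma$, $\gamma$ and $\gamma'$. We describe the runs from $\gamma$ to $\gamma'$ on $A_1\cdots A_{e-2}$.

*The queue.* Let $n_0\le4$ be the queue length of $\gamma$. The numbers of pushes and pops are
$$n_{\mathsf S}=\max(0,\ \min(e,h)-2),\qquad n_{\mathsf E}=\max(0,\ e-1-k).$$
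Number the queue entries $1,\dots,n_0+n_{\mathsf S}$ in order of arrival, beginning with those of $\gamma$. Entry $n_0+j$ is pushed in $A_j$. The $i$-th pop takes place in $A_{k+i-1}$ and removes entry $i$.

Since $k\ge2$, we have $k+(n_0+j)-1>j$. Each entry is thus pushed before the pop assigned to it. It follows that no pop meets an empty queue if and only if $n_{\mathsf E}\le n_0+n_{\mathsf S}$. The final queue then consists of the entries $n_{\mathsf E}+1,\dots,n_0+n_{\mathsf S}$.

Every element of $\mathcal M$ is the relation of some marked word, so a run expands to a walk in the state graph. Consequently, at most $r+4$ entries have non-blank tags. Our formula existentially quantifies the numbers of these entries and takes a finite disjunction over their tags. It asserts that $n_{\mathsf E}\le n_0+n_{\mathsf S}$ and that the initial and final entries spell the queues of $\gamma$ and $\gamma'$. These conditions are Presburger, and the choices determine the tag of every push and pop.

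*The states.* Call $j\in[1,e-2]$ *special* if $C_j\ne\emptyset$, or $A_j$ pushes or pops a non-blank entry, or $j\in\{k,h-2\}$. There are boundedly many special indices, each given by a linear expression in the variables above. The formula takes a disjunction over which of these expressions lie in $[1,e-2]$, their order and coincidences, and the states before and after each special factor. The effect of a special factor can then be checked from finite data.

In a maximal stretch of non-special indices, all factors are identical and use blank tags only. They act on states by the same relation $\chi$. There are at most four possibilities for $\chi$, according to the presence of $\mathsf E$ and $\mathsf S$, and comparisons with $k$ and $h-2$ determine which one applies.

A stretch of length $z$ leads from state $s$ to state $s'$ exactly when $(s,s')\in\chi^z$. The powers of a relation on a finite set are ultimately periodic, so this is a Presburger condition on $z$. The length $z$ is itself a linear expression in our variables.

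Every run supplies choices that satisfy the formula. Conversely, satisfying choices give a consistent tag for each queue entry and a state path through every factor, and hence a run. ∎

We now build the summary. Fix $C$ and $f$, and take the deterministic automaton that Lemma 10 gives for the set in Lemma 26. It does not depend on the document. Let $L=\lceil\log_2(n+1)\rceil$, so that all relevant numbers have at most $L$ binary digits.

The digits of $e$, $k$ and $h$ are known. For a state $s$ and a vector $v\in\{0,1\}^C$, let $\operatorname{next}_i(s,v)$ be the state reached by reading their $i$-th digits together with $v$ as the $i$-th digits of $b$. We regard $v$ as a vector in $\mathbb Z^m$ that is zero outside $C$.

Let $G_{L,s}$ be $\{0\}$ if $s$ is accepting, and empty otherwise. For $i=L-1,\dots,0$, build
$$G_{i,s}=\biguplus_{v\in\{0,1\}^C}\Big(\{2^i d\,v\}+G_{i+1,\ \operatorname{next}_i(s,v)}\Big).$$
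Each $b$ has one digit sequence of length $L$, and the automaton is deterministic. For the initial state $s_0$, the gate $G_{0,s_0}$ therefore contains the vector $d\,b$ exactly once for every $b$ with $f_b=f$. Translating it by $(p-kd)\mathbf 1_C$ gives the gate with label $(\emptyset,C,f)$.

The construction has size and depth $O(\log n)$. It uses only unions and sums with constants, so its degree is at most one. If $C=\emptyset$, there are no unions and the degree is zero. There are constantly many pairs $(C,f)$, so the whole summary takes $O(\log n)$ time.

This proves Lemma 25 and completes the proofs of Theorems 15, 5 and 7. ∎

## Appendix A. Evaluating Circuits: Proof of Lemma 11

**Counting and direct access.** Compute the cardinality of every gate bottom up. To access a given index of a union, compare it with the cardinality of the left operand and continue in one operand. At a sum, divide the zero-based index by the cardinality of the right operand. Continue with the quotient on the left and the remainder on the right, and add the results.

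Degrees add at sums and never increase downward. The recursion therefore branches into two non-constant gates only a bounded number of times. Its cost is proportional to the depth.

**Enumeration.** Call a sum with a constant operand a *translation*. In one bottom-up pass, redirect each wire past all translations and label it with the accumulated vector. Do the same at the output. Call the constants and the remaining sums *exits*.

The multiset of a union gate is obtained from all paths that lead from it through union gates to an exit. Each path contributes the multiset of its exit, translated by the total vector of the path. For each union gate, precompute the exit and the vector of its leftmost path.

To list the paths from a union gate $g$, report its leftmost path and put $(g,0)$ on a stack. Then repeat the following steps until the stack is empty.

1. Pop $(g',v)$. It represents a path from $g$ to the union gate $g'$ with vector $v$.
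2. Report the continuation that takes the right wire of $g'$ and then keeps to the left.
3. Push each child of $g'$ that is a union gate, with the updated vector.

Every path from $g$ to a union gate is pushed once. A path to an exit that has a right turn is reported exactly when its prefix before the last right turn is popped. Thus each path is reported once, as an exit and a vector, with constant delay.

A constant exit has one element. At a sum exit, both operands have smaller degree than the sum. By induction on the degree, their enumerations can be started in constant time and run with constant delay. Two nested loops then enumerate the sum. No gate is empty, so the overall delay depends only on the degree. ∎

## Appendix B. Individual Spanners: Proof of Proposition 8

It is undecidable whether a given Boolean core spanner accepts every document over its alphabet [16]. Let $P$ be such a spanner over $\Sigma_0$. Let $H$ be a Boolean spanner from Theorem 3, over $\Sigma_1$, and let $\diamond$ be a new letter.

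Define $P'$ to accept the documents $v\diamond v'$ with $v\in\Sigma_0^*$ and $v'\in\Sigma_1^*$ such that $P$ accepts $v$ or $H$ accepts $v'$. We can construct $P'$ effectively as a core spanner: restrict the automata of $P$ and $H$ to their respective sides of $\diamond$, and take the union.

If $P$ is universal, then $P'$ accepts the regular language $\Sigma_0^*\diamond\Sigma_1^*$ and can be evaluated in linear time. Otherwise, fix a document $v$ rejected by $P$. Evaluating $P'$ on $v\diamond v'$ evaluates $H$ on $v'$, which is impossible in $n^{1+o(1)}$ time by Theorem 3. Hence $P'$ can be evaluated in $n^{1+o(1)}$ time if and only if $P$ is universal. ∎
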